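# Gravitational Lensing of Weyl-Coupled Photons to All Orders: Bumblebee and Kerr Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the deflection of photons coupled to the Weyl tensor to all orders of the weak-field expansion, for both polarizations. For the Schwarzschild-like black hole of bumblebee gravity, an exact form of the Gauss-Bonnet method gives every coefficient as a finite sum. The two corrections together produce a birefringent term that is independent of the mass. We prove that the series converges exactly down to the shadow edge for the slow polarization at every admissible coupling. For the fast polarization this holds at moderate coupling and can fail at strong coupling. We then treat the Kerr black hole. In the equatorial plane we obtain the angle to all orders in mass, spin and coupling. For any orientation of the spin we obtain the deflection vector at first order in the mass and all orders in the spin, and also at first order in the spin and all orders in the mass and coupling. Finally, we correct the deflection angles reported for the associated Einstein-Rosen wormholes.

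## I. INTRODUCTION

The electromagnetic action in curved spacetime may contain terms in which the field strength multiplies the curvature. Vacuum polarization generates such terms [1], and the coupling to the Weyl tensor is also studied with a free constant $\alpha$ [2]. It makes the vacuum birefringent. For the Schwarzschild black hole, Chen and Jing found the two effective metrics and their strong lensing [3]. Low orders of the weak deflection appear in Refs. [1,4,5], and wave scattering is treated in Ref. [6].

Less is known for rotating lenses. Daniels and Shore studied the local light cones of Kerr [7], and Balakin and Zayats showed that the Fresnel equation splits into two cones when the coupling tensor is of Petrov type D [8]. The lensing calculations of Refs. [9,10] concern the strong deflection of equatorial rays. Shadows were computed from a truncated dispersion relation in Ref. [11]. Rodal obtained the birefringent retardance of a Kerr lens in the Born approximation, to first order in the spin [12].

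In bumblebee gravity, a vector field with a nonzero vacuum value breaks Lorentz symmetry [13]. The theory has a Schwarzschild-like solution with one extra parameter $\ell$ [14]. Like the Schwarzschild solution, it can be written as an Einstein-Rosen bridge [15].

Gibbons and Werner [16] expressed the bending angle through the Gaussian curvature $K$ of the optical metric,

$$\hat\alpha=-\iint_{D_\infty}K\,dS, \tag{1.1}$$

where $D_\infty$ is the region outside the ray. Övgün, Jusufi and Sakallı [17] applied this method to Weyl-coupled photons in the Schwarzschild field, through fourth order in the inverse impact parameter $1/b$. They separately treated uncoupled photons in the bumblebee field at first order, and the two bridges. General schemes for higher orders were developed in Refs. [18,19]. Pantig and Övgün [20] obtained all Schwarzschild coefficients by Lagrange inversion and tied the radius of convergence to the photon sphere. They noted that complex singularities could spoil this relation in other geometries.

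In this paper we extend the angles of Ref. [17] to all orders, to simultaneous Weyl and bumblebee corrections, and to rotating lenses. The splitting of the cones [8] and the inversion technique [19,20] are existing tools. To our knowledge, the mixed Weyl-bumblebee angle, the convergence results and the Kerr formulas of Sec. IV, beyond the Born term linear in the spin, are new.

Section II derives the effective metrics. Section III treats the static black holes and Sec. IV the Kerr black hole. Section V concerns the wormholes, and Sec. VI collects the results.

## II. WEYL CORRECTION OF STATIC AND ROTATING BLACK HOLES

We set $G=c=1$ and treat the photon as a test field with action

$$S=-\frac14\int d^4x\sqrt{-g}\left(F_{\mu\nu}F^{\mu\nu}-4\alpha C^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}\right). \tag{2.1}$$

The field equations are $dF=0$ and $\nabla_\mu\mathcal G^{\mu\nu}=0$, with $\mathcal G^{\mu\nu}=F^{\mu\nu}-4\alpha C^{\mu\nu\rho\sigma}F_{\rho\sigma}$. Rays are understood in the high-frequency limit at fixed $\alpha$.

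All our backgrounds are of type D. We rederive the splitting of Ref. [8] in the form needed below. Choose an orthonormal frame with $e_0\pm e_1$ along the principal null directions. The Weyl tensor is then fixed by one complex scalar $\Psi$, with $C_{0101}=2\,\mathrm{Re}\,\Psi$. We follow the sign convention of Refs. [3,17], in which $\Psi=M/r^3$ for Schwarzschild. The opposite convention amounts to $\alpha\to-\alpha$.

Let $(\mathbf D,\mathbf H)$ be formed from $\mathcal G$ as $(\mathbf E,\mathbf B)$ are formed from $F$. The Weyl tensor commutes with the Hodge dual, and in this frame

$$\mathbf D+i\mathbf H=\mathrm{diag}(1+2z,\,1-z,\,1-z)\,(\mathbf E+i\mathbf B),\qquad z=8\alpha\Psi . \tag{2.2}$$

Adding a multiple of the dual of $F$ to $\mathcal G$ leaves the light cones unchanged, because $dF=0$. We may therefore replace the matrix by $\mathrm{diag}(p+i\beta,q,q)$, where

$$p=1+2\,\mathrm{Re}\,z,\qquad q=1-\mathrm{Re}\,z,\qquad \beta=3\,\mathrm{Im}\,z .$$

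We call the coupling *admissible* if $p,q>0$ on and outside the horizon. For Schwarzschild this means $-M^2/2<\alpha<M^2$.

Rotate the frame about $e_1$ so that $\mathbf k=(k_1,k_2,0)$, and put $X=k_1^2-\omega^2$ and $Y=k_2^2$. Eliminating $\mathbf B$ from $\mathbf k\times\mathbf E=\omega\mathbf B$ and $\mathbf k\times\mathbf H=-\omega\mathbf D$ gives

$$\begin{pmatrix}p\omega^2-qY&qk_1k_2&-\beta\omega k_2\\ qk_1k_2&-qX&0\\ -\beta\omega k_2&0&-qX-pY\end{pmatrix}\mathbf E=0 . \tag{2.3}$$

The determinant is $q\omega^2[(pX+qY)(qX+pY)+\beta^2XY]$. Since $(p-q)^2+\beta^2=9|z|^2$, the bracket equals

$$pq\,(X+Y)^2+9|z|^2XY=pq\,(X+W_+Y)(X+W_-Y), \tag{2.4}$$

with

$$W_s=e^{-2s\sigma},\qquad \sinh\sigma=\frac{12\alpha|\Psi|}{\sqrt{pq}},\qquad s=\pm1 . \tag{2.5}$$

Each polarization thus follows the null geodesics of a metric in which the $(e_2,e_3)$ block is divided by $W=W_s$. The splitting comes from the $O(\alpha^2)$ term of Eq. (2.4), so it is lost if the determinant is truncated at first order, as in Ref. [11].

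When $\Psi$ is real, Eq. (2.3) is block diagonal, and we label the roots by

$$W_s=\left(\frac{1-z}{1+2z}\right)^{s}. \tag{2.6}$$

This agrees with Eq. (2.5) for $\Psi>0$. The mode $s=+1$ is polarized in the plane of motion (PPL), and $s=-1$ normal to it (PPM).

For the bumblebee black hole [14], with $\ell>-1$, the effective metric is

$$ds^2=-A\,dt^2+\frac{1+\ell}{A}\,dr^2+\frac{r^2}{W}\,d\Omega^2,\qquad A=1-\frac{2M}{r}. \tag{2.7}$$

After rescaling $t$, the background has $-g_{tt}=g^{rr}=U$ with $U=A/(1+\ell)$. For such a metric, $\Psi=-(r^2U''-2rU'+2U-2)/(12r^2)$ [3]. Hence

$$z=8\bar\alpha\left(Mu^3+\frac{\ell}{6}u^2\right),\qquad u=\frac1r,\qquad \bar\alpha=\frac{\alpha}{1+\ell}. \tag{2.8}$$

For Kerr, put $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. Carter's frame [21] is principal, with $\Psi=M/(r-ia\cos\theta)^3$, so

$$ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\Sigma}{\Delta}dr^2+\frac1W\left[\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\big((r^2+a^2)d\varphi-a\,dt\big)^2\right]. \tag{2.9}$$

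For unit energy and axial angular momentum $L$, the ray Hamiltonian is

$$\mathcal H=\frac1{2\Sigma}\left(\Delta k_r^2-\frac{P^2}{\Delta}+W\mathcal K\right)=0, \tag{2.10}$$

where $P=r^2+a^2-aL$ and $\mathcal K=k_\theta^2+(L/\sin\theta-a\sin\theta)^2$.

On the equator, Eq. (2.9) differs at order $\alpha a$ from the metrics printed in Refs. [9,10]. The leading correction to $g_{t\varphi}$ is $-24s\alpha aM/r^3$ here, while those metrics have $36$ in place of $24$. We use Eq. (2.9), which follows directly from Eq. (2.3).

## III. DEFLECTION ANGLE OF WEYL-COUPLED PHOTONS IN BUMBLEBEE GRAVITY

### A. Calculation of the deflection angle

The optical metric of Eq. (2.7) in the plane of the ray is

$$dt^2=dr_*^2+f^2d\varphi^2,\qquad dr_*=\frac{\sqrt{1+\ell}}{A}\,dr,\qquad f=\frac{r}{\sqrt{AW}} . \tag{3.1}$$

Its curvature is $K=-f''/f$, where primes denote $d/dr_*$. Let $\psi$ be the angle between the ray and the inward radial direction.

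Apply the Gauss-Bonnet theorem to a thin wedge bounded by the ray, two radial lines separated by $d\varphi$, and a large circle $r_*=R$. The area integral of $K$ is $[f'-f'(R)]\,d\varphi$, with $f'$ evaluated on the ray. The circle contributes $f'(R)\,d\varphi$, and the exterior angles add up to $2\pi-d\psi$. Therefore

$$d\psi=f'\,d\varphi,\qquad f\sin\psi=b . \tag{3.2}$$

The second relation is conservation of angular momentum, with $b=L/E$.

Define

$$v=\frac1f=u\sqrt{AW},\qquad h(v)=W\frac{du}{dv},$$

so that $1/f'=\sqrt{1+\ell}\;h$. The outermost photon sphere lies at the first positive zero $u_c$ of $dv/du$, and the critical impact parameter is $b_c=1/v(u_c)$. For $b>b_c$, the angle $\psi$ increases from $0$ to $\pi$ along the ray. As in Ref. [17], we define $\hat\alpha$ as the total azimuth minus $\pi$. Then, exactly,

$$\hat\alpha+\pi=\sqrt{1+\ell}\int_0^\pi h\!\left(\frac{\sin\psi}{b}\right)d\psi . \tag{3.3}$$

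No approximation to the trajectory is needed.

Write $h=\sum c_nv^n$, and let $[u^n]$ denote the coefficient of $u^n$. Changing variable from $v$ to $u$ in Cauchy's formula gives

$$c_n=\frac1{2\pi i}\oint\frac{W\,du}{v^{n+1}}=[u^n]\;A^{-(n+1)/2}\,W^{-(n-1)/2}. \tag{3.4}$$

Termwise integration of Eq. (3.3) yields, for large $b$,

$$\hat\alpha+\pi=\sqrt{1+\ell}\,\sum_{n=0}^\infty\frac{w_nc_n}{b^n},\qquad w_n=\int_0^\pi\sin^n\psi\,d\psi=\frac{\sqrt\pi\,\Gamma(\frac{n+1}2)}{\Gamma(\frac n2+1)} . \tag{3.5}$$

To evaluate $c_n$, put $m=s(n-1)/2$ and expand

$$W^{-(n-1)/2}=(1+2z)^m(1-z)^{-m}=\sum_j\gamma_jz^j,\qquad \gamma_j=\sum_{i=0}^j2^i\binom mi\frac{(m)_{j-i}}{(j-i)!},$$

where $(m)_k$ is the rising factorial. In particular $\gamma_1=3m$ and $\gamma_2=(9m^2-3m)/2$. Inserting Eq. (2.8) gives the finite sum

$$c_n=\sum_{\substack{0\le k\le j\\ 2j+k\le n}}\gamma_j\,(8\bar\alpha)^j\binom jkM^k\left(\frac\ell6\right)^{j-k}\frac{\left(\frac{n+1}2\right)_{n-2j-k}\,(2M)^{n-2j-k}}{(n-2j-k)!}. \tag{3.6}$$

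The first terms are

$$\begin{aligned}\hat\alpha_s={}&\pi\left(\sqrt{1+\ell}-1\right)+\sqrt{1+\ell}\,\bigg\{\frac{4M}{b}+\frac{\pi}{b^2}\left[\frac{15M^2}{4}+s\bar\alpha\ell\right]+\frac{32M}{3b^3}\left[4M^2+s\bar\alpha(3+2\ell)\right]\\&+\frac{3\pi}{8b^4}\left[\frac{1155M^4}{8}+s\bar\alpha M^2(180+105\ell)+(18-4s)\bar\alpha^2\ell^2\right]+O(b^{-5})\bigg\}.\end{aligned} \tag{3.7}$$

The term $s\bar\alpha\ell/b^2$ needs both corrections at once. It survives at $M=0$, because the conical bumblebee background has nonzero Weyl curvature.

For $\ell=0$, the shift from the Schwarzschild angle is

$$\hat\alpha_s-\hat\alpha_{\rm Sch}=\frac{32s\alpha M}{b^3}+\frac{135\pi s\alpha M^2}{2b^4}+\frac{6144s\alpha M^3}{5b^5}+\frac{\pi}{b^6}\left[\frac{17325}{8}s\alpha M^4+\left(\frac{1125}{2}-75s\right)\alpha^2M^2\right]+O(b^{-7}). \tag{3.8}$$

The first term agrees with Ref. [17], and the second replaces the term $\pm261\pi M\alpha/(4b^4)$ given there. At $\alpha=0$, Eq. (3.7) contains $+2M\ell/b$ rather than $-2M\ell/b$, in agreement with Ref. [22].

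### B. Domain of convergence

Let $M>0$ and $\ell\ge0$, and let $\alpha\neq0$ be admissible. Put

$$x=2Mu,\qquad y=\frac{|\bar\alpha|}{M^2}\left(x^3+\frac\ell3x^2\right),\qquad Q=\frac{1+\mu y}{1-\nu y},$$

with $(\mu,\nu)=(2,1)$ for $\alpha>0$ and $(1,2)$ for $\alpha<0$. Admissibility means $\nu y(1)<1$. The *slow* polarization, $s\alpha>0$, has $W=1/Q$. The *fast* one, $s\alpha<0$, has $W=Q$.

The function $V=(2Mv)^2=x^2(1-x)W$ obeys

$$\frac xV\frac{dV}{dx}=2-\frac{x}{1-x}\mp\frac{3x\,dy/dx}{(1+\mu y)(1-\nu y)}, \tag{3.9}$$

with the upper sign for the slow mode. Its first positive critical point is $x_c=2Mu_c$. A subscript $c$ denotes values there. The key property is the following.

**(P)** $AW$ has no zero or pole in the complex disc $|x|\le x_c$, and $|AW|\ge A_cW_c$ on its boundary.

*Slow polarization.* Equation (3.9) gives $x_c\le2/3$. In that disc $|y|\le\frac49y(1)$, so $|\mu y|<1$ and $|\nu y|<1$, which excludes zeros and poles. The function

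$$\frac1{AW}=\frac{1}{1-x}\left(1+\frac{3y}{1-\nu y}\right)$$

has nonnegative Taylor coefficients. Its modulus on a circle is therefore largest on the positive axis. This proves (P).

*Fast polarization with $|\alpha|\le16M^2/81$.* Here $y(3/4)\le1/12$. At $x=3/4$ the last term of Eq. (3.9) is at most $9y/(1-2y)\le9/10$, so the right side is negative. Hence $2/3\le x_c<3/4$. In the disc $|y|\le1/12$, which excludes zeros and poles.

On the circle $x=x_ce^{i\vartheta}$ we have $|y|\le y_c$. Write $\mathrm{Re}\,y=y_c(1-2\tau)$ with $0\le\tau\le1$. The polynomial $y$ is cubic with nonnegative coefficients, and $\sin^2(k\vartheta/2)\le k^2\sin^2(\vartheta/2)$, so $\tau\le9\sin^2(\vartheta/2)$. It follows that

$$\frac{|1-x|^2}{(1-x_c)^2}=1+\frac{4x_c\sin^2(\vartheta/2)}{(1-x_c)^2}\ge1+\frac83\tau,$$

$$\frac{|1+\mu y|^2}{(1+\mu y_c)^2}\ge1-\frac{4\mu y_c\tau}{1+\mu y_c}\ge1-C_1\tau,\qquad \frac{|1-\nu y|^2}{(1-\nu y_c)^2}\le1+\frac{4\nu y_c\tau}{(1-\nu y_c)^2}\le1+C_2\tau .$$

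The constants are $(C_1,C_2)=(\frac47,\frac{48}{121})$ for $\alpha>0$ and $(\frac4{13},\frac{24}{25})$ for $\alpha<0$.

It remains to show that $(1+\frac83\tau)(1-C_1\tau)\ge1+C_2\tau$. The difference of the two sides is concave and vanishes at $\tau=0$. At $\tau=1$ it is positive, since $\frac{11}7>\frac{169}{121}$ and $\frac{33}{13}>\frac{49}{25}$. This proves (P).

*Consequences of (P).* Write Eq. (3.4) as $c_n=[u^n]A^{-1}(AW)^{-(n-1)/2}$ and apply Cauchy's estimate on $|u|=u_c$:

$$|c_n|\le\frac{r_c}{A_c}\,b_c^{\,n-1},\qquad n\ge1 . \tag{3.10}$$

The Taylor series of $h$ thus converges for $|v|<1/b_c$. It equals $h$ on $[0,1/b_c)$, where $h$ is real-analytic. Hence Eq. (3.5) holds for every $b>b_c$. Since $w_n$ decreases with $n$, the error after order $N$ obeys

$$|\mathrm{error}|\le\sqrt{1+\ell}\;w_{N+1}\,\frac{r_c}{A_c}\,\frac{(b_c/b)^N}{b-b_c}. \tag{3.11}$$

Conversely, Eq. (3.3) can be written as $\hat\alpha+\pi=2\sqrt{1+\ell}\int bW\,du/\sqrt{1-b^2v^2}$, taken up to the turning point. At $b=b_c$ the radicand has a multiple zero, so $\hat\alpha\to\infty$ as $b\downarrow b_c$. By Abel's theorem, the series cannot converge at any $b\le b_c$.

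We conclude that **the series (3.5) converges if and only if $b>b_c$, for the slow polarization at every admissible coupling and for the fast polarization when $|\alpha|\le16M^2/81$.**

*Failure at strong coupling.* Some restriction on the fast mode is necessary. Take $\ell=0$, $s=-1$ and $0.9\le\eta=\alpha/M^2<1$, so that $y=\eta x^3$.

The last term of Eq. (3.9) is now $9y/[(1+2y)(1-y)]\ge8y$, which exceeds $2$ for $x\ge2/3$. Hence $V$ increases on $(0,4/5]$, and $V(x_c)>V(4/5)>0.45$.

On the negative axis, $V$ is positive between $x=0$ and $x=-(2\eta)^{-1/3}$ and vanishes at both ends. With $\xi=-x<1$,

$$V\le2\xi^2(1-1.8\,\xi^3)\le\tfrac65\left(\tfrac29\right)^{2/3}<0.45 .$$

So $v$ has a first critical point on this interval, with value $|v_*|<1/b_c$. There $W>0$, and $h$ becomes unbounded. The radius of convergence of $\sum c_nv^n$ is therefore at most $|v_*|$. Since $w_n^{1/n}\to1$, the series (3.5) diverges for $b_c<b<1/|v_*|$, although these rays escape with a finite deflection.

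## IV. DEFLECTION ANGLE OF WEYL-COUPLED PHOTONS BY A KERR BLACK HOLE

### A. Equatorial rays

Since $W$ is even in $\cos\theta$, rays can remain in the equatorial plane. There $W$ is given by Eq. (2.6) with $z=8\alpha Mu^3$. Take $L=b>0$ and $|a|<M$, with $a>0$ for prograde motion. Put $b_\pm=b\pm a$ and $\bar\Delta=1-2Mu+a^2u^2$.

Hamilton's equations for Eq. (2.10) give

$$\frac{d\varphi}{dr}=\pm\frac{aP/\Delta+Wb_-}{\sqrt{P^2-\Delta Wb_-^2}},\qquad P=r^2-ab_- .$$

In terms of $u$, with turning point $u_0$,

$$\hat\alpha+\pi=2\int_0^{u_0}\frac{\mathcal N\,du}{\sqrt{1-b_-^2u^2G}},\qquad G=\bar\Delta W-a^2u^2+\frac{2a}{b_-},\qquad \mathcal N=b_-W+\frac{a(1-ab_-u^2)}{\bar\Delta}. \tag{4.1}$$

The substitution $u\sqrt G=\sin\psi/b_-$ and the residue formula used in Eq. (3.4) give

$$\hat\alpha_s+\pi=\sum_{n=0}^\infty\frac{w_n}{b_-^{\,n+1}}\,[u^n]\left(\mathcal N\,G^{-(n+1)/2}\right). \tag{4.2}$$

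To justify this, choose a small $\rho$ such that $|G-1|\le\frac12$ and $|\mathcal N|\le2b_-$ on $|u|\le\rho$ for all large $b$. By Rouché's theorem, $u\sqrt G$ can be inverted for values of modulus below $\rho/\sqrt2$. The $n$th term of Eq. (4.2) is bounded by a constant times $(\sqrt2/\rho b_-)^n$. The series therefore converges geometrically for large $b$, locally uniformly in the parameters. It is exact in $M$, $a$ and $\alpha$.

The part linear in $\alpha$ has closed-form coefficients. At $\alpha=0$ we have $G=G_0=b_+/b_--2Mu$ and $\mathcal N\bar\Delta=b_-G_0-a$. The first variations are $\delta W=-24s\alpha Mu^3$, $\delta\mathcal N=b_-\delta W$ and $\delta G=\bar\Delta\,\delta W$. Hence

$$\frac{\delta\left(\mathcal N\,G^{-(n+1)/2}\right)}{b_-^{\,n+1}}=\frac{\delta W}{2}\left[\frac{1-n}{b_-^{\,n}}\,G_0^{-\frac{n+1}2}+\frac{(n+1)a}{b_-^{\,n+1}}\,G_0^{-\frac{n+3}2}\right]=\frac{\delta W}{2}\,\frac{\partial}{\partial b}\left[b_-^{\,1-n}G_0^{-\frac{n+1}2}\right].$$

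Put $n=k+3$ and extract the coefficient of $u^k$ with the binomial theorem. Using $w_{k+3}\,(\frac k2+2)_k=\sqrt\pi\,\Gamma(\frac{3k}2+2)/\Gamma(\frac{k+5}2)$, we find

$$\hat\alpha_s=\hat\alpha_{\rm Kerr}-\frac{\partial\Phi_{\rm eq}}{\partial b}+O(\alpha^2),$$

$$\Phi_{\rm eq}=\frac{12\sqrt\pi\,s\alpha M}{(b+a)^2}\sum_{k=0}^\infty\frac{\Gamma(\frac{3k}2+2)}{k!\,\Gamma(\frac{k+5}2)}\left[\frac{2M(b-a)^{1/2}}{(b+a)^{3/2}}\right]^k. \tag{4.3}$$

By Stirling's formula, the power series has radius $2/(3\sqrt3)$. It therefore converges when

$$(b+a)^3>27M^2(b-a). \tag{4.4}$$

Equality is the condition for $1-b_-^2u^2G_0$ to have a double zero, and its largest root in $b$ is the Kerr capture threshold. Above that threshold the turning point is simple and lies outside the horizon. The $O(\alpha)$ term of the exact angle is then real-analytic in $b$, as is the series. Thus **Eq. (4.3) gives the full $O(\alpha)$ deflection of every equatorial ray above the Kerr capture threshold.**

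The first two terms are

$$\hat\alpha_s-\hat\alpha_{\rm Kerr}=\frac{32s\alpha M}{(b+a)^3}+\frac{45\pi s\alpha M^2(3b-4a)}{2(b-a)^{1/2}(b+a)^{9/2}}+\cdots . \tag{4.5}$$

Terms of order $\alpha^2$ begin at $n=6$ in Eq. (4.2), so

$$\hat\alpha_s-\hat\alpha_{\rm Kerr}=s\alpha M\left[\frac{32}{b^3}+\frac{\frac{135\pi}2M-96a}{b^4}+\frac{\frac{6144}5M^2-360\pi Ma+192a^2}{b^5}\right]+O(b^{-6}). \tag{4.6}$$

At $a=0$ this reproduces Eq. (3.8).

### B. Arbitrary orientation, to all orders in the spin

Off the equator, $W$ depends on $\theta$ and Carter's separation of variables no longer applies. We first expand in $M$ at fixed $a$ and $\alpha$.

At $M=0$ the coordinates are oblate spheroidal coordinates of flat space. If $\mathbf a$ is the spin vector and $a=|\mathbf a|$, then

$$(r-ia\cos\theta)^2=\mathbf x^2-a^2-2i\,\mathbf a\cdot\mathbf x,\qquad \Sigma^2=(\mathbf x^2-a^2)^2+4(\mathbf a\cdot\mathbf x)^2 .$$

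The unperturbed ray is $\mathbf x=\mathbf b+\lambda\mathbf n$, where $\mathbf n$ is a unit vector, $\mathbf b\perp\mathbf n$ and $b>a$. Put $\mathbf e_b=\mathbf b/b$ and $\mathbf e_L=\mathbf e_b\times\mathbf n$, and decompose

$$\mathbf a=a_\parallel\mathbf n+a_b\mathbf e_b+a_L\mathbf e_L .$$

Along this line $j=aL$ and $\mathcal K$ are constant. Evaluating them at infinity gives

$$j=a_Lb,\qquad \mathcal K=(b-a_L)^2+a_b^2,\qquad \mathcal K+4j=|\mathbf b'|^2,\qquad \mathbf b'\equiv\mathbf b+\mathbf n\times\mathbf a .$$

Equation (2.5) gives $W=1-24s\alpha M\Sigma^{-3/2}+O(M^2)$. With $\zeta=r^2+a^2$, the part of Eq. (2.10) linear in $M$ is

$$\mathcal H_1=-\frac{Mr}{\Sigma}\left(k_r^2+\frac{P^2}{\zeta^2}\right)-\frac{12s\alpha M\mathcal K}{\Sigma^{5/2}} . \tag{4.7}$$

The local factor $M\mathcal K/\Sigma^{5/2}$ is familiar from the QED refractive index of Kerr [23]. Integrating $\dot{\mathbf k}=-\partial_{\mathbf x}\mathcal H_1$ along the line gives the deflection vector

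$$\hat{\boldsymbol\alpha}\equiv\mathbf n-\mathbf n_{\rm out}=-\nabla_{\mathbf b}\Phi+O(M^2),\qquad \Phi=-\int\mathcal H_1\,d\lambda . \tag{4.8}$$

For the first term of Eq. (4.7), use $\zeta^2k_r^2=\mathcal R=(\zeta-j)^2-\zeta\mathcal K$ and $d\lambda=\Sigma\,|dr|/\sqrt{\mathcal R}$. Its contribution to $\Phi$, integrated outward from the turning point, is

$$M\int\frac{\mathcal R+(\zeta-j)^2}{\zeta^2\sqrt{\mathcal R}}\,d\zeta=M\left[4\ln\frac{\zeta+j+\sqrt{\mathcal R}}{\sqrt\zeta}-\frac{2\sqrt{\mathcal R}}{\zeta}\right].$$

At the turning point $(\zeta+j)/\sqrt\zeta=|\mathbf b'|$. The upper limit gives a divergent constant with vanishing gradient in $\mathbf b$. What remains is $-4M\ln|\mathbf b'|$, the known potential of a displaced point mass [24].

Including the second term of Eq. (4.7), we obtain

$$\hat{\boldsymbol\alpha}_s=\frac{4M\,\mathbf b'}{|\mathbf b'|^2}-\nabla_{\mathbf b}\Phi_W+O(M^2),\qquad \Phi_W=12s\alpha M\left[(b-a_L)^2+a_b^2\right]I, \tag{4.9}$$

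$$I=\int_{-\infty}^\infty\frac{d\lambda}{\left[(\lambda^2+d^2)^2+4(a_\parallel\lambda+a_bb)^2\right]^{5/4}},\qquad d^2=b^2-a^2 . \tag{4.10}$$

For $b>(1+\sqrt2)a$, the ratio $2(|a_\parallel\lambda|+|a_b|b)/(\lambda^2+d^2)$ is uniformly below $1$. The binomial expansion of the integrand then converges absolutely. Odd powers of $\lambda$ drop out, and even powers give Euler beta functions:

$$I=\frac1{d^4}\sum_{i,k\ge0}\binom{-5/4}{i+k}\binom{2i+2k}{2i}\,\mathrm B\!\left(i+\tfrac12,\,i+2k+2\right)\left(\frac{2a_\parallel}{d}\right)^{2i}\left(\frac{2a_bb}{d^2}\right)^{2k}. \tag{4.11}$$

Using $\mathrm B(\frac12,2)=\frac43$, $\mathrm B(\frac32,3)=\frac{16}{105}$ and $\mathrm B(\frac12,4)=\frac{32}{35}$,

$$\Phi_W=\frac{16s\alpha M}{b^2}\left[1-\frac{2a_L}{b}+\frac{21a_L^2-3a_b^2+10a_\parallel^2}{7b^2}+O\!\left(\frac{a^3}{b^3}\right)\right]. \tag{4.12}$$

The basis rotates with $\mathbf b$, so $\nabla_{\mathbf b}=\mathbf e_b\,\partial_b+b^{-1}\mathbf e_L\,(a_L\partial_{a_b}-a_b\partial_{a_L})$. The Weyl part of the deflection is therefore

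$$-\nabla_{\mathbf b}\Phi_W=\frac{32s\alpha M}{b^3}\left\{\left[1-\frac{3a_L}{b}+\frac{42a_L^2-6a_b^2+20a_\parallel^2}{7b^2}\right]\mathbf e_b-\left[\frac{a_b}{b}-\frac{24a_La_b}{7b^2}\right]\mathbf e_L+\cdots\right\}. \tag{4.13}$$

Unlike the Einstein term in Eq. (4.9), this depends on the spin along the line of sight.

In particular, the Weyl term is not that of a displaced Schwarzschild lens. To see this at all orders, write

$$Z=r-ia\cos\theta,\qquad Z^2=\tilde\lambda^2+\kappa,\qquad \tilde\lambda=\lambda-ia_\parallel,\qquad \kappa=b^2-a_b^2-a_L^2-2ia_bb .$$

One checks that $|\kappa|^2=\mathcal K|\mathbf b'|^2$. An antiderivative of $Z^{-5}$ is $\tilde\lambda(2\tilde\lambda^2+3\kappa)/(3\kappa^2Z^3)$, so $\int Z^{-5}d\lambda=4/(3\kappa^2)$. Since $I=\int|Z|^{-5}d\lambda$, the triangle inequality gives

$$|\Phi_W|\ge\frac{16|\alpha|M}{|\mathbf b'|^2}. \tag{4.14}$$

For $\alpha\ne0$, equality requires $Z$ to have constant phase. That phase tends to zero at infinity, so equality holds exactly when $\mathbf a\cdot\mathbf x=0$ along the ray, that is, for equatorial rays. In that case $\Phi_W=16s\alpha M/(b+a_L)^2$, which is the $k=0$ term of Eq. (4.3).

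### C. Arbitrary orientation, to all orders in the mass and coupling

We now keep $M$ and $\alpha$ finite and expand in $a$. Both $\mathrm{Re}\,\Psi$ and $|\Psi|$ are even in $a$, so to first order $W$ keeps its Schwarzschild form. With $\mathbf J$ the angular momentum vector, Eq. (2.10) becomes

$$\mathcal H=\frac12\left(Ak_r^2-\frac1A+\frac{WJ^2}{r^2}\right)+\frac{\mathbf a\cdot\mathbf J}{r^2}\left(\frac1A-W\right). \tag{4.15}$$

The quantities $J=b$ and $\mathbf a\cdot\mathbf J=a_Lb$ are conserved and Poisson-commute. They generate rotations about $\mathbf J$ and about $\mathbf a$. The ray therefore moves in a plane that precesses about the spin, with total rotation vector $\Omega\,\mathbf a$.

To the required order $\dot r^2=1-b^2v^2$, and the inversion of Sec. III gives

$$\Omega=2\int_0^{u_0}\frac{(A^{-1}-W)\,du}{\sqrt{1-b^2v^2}}=\sum_{n=1}^\infty\frac{w_n}{b^{n+1}}\,[u^n]\,(A^{-1}-W)(AW)^{-(n+1)/2}. \tag{4.16}$$

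The integral is valid for all $b>b_c$, and the series for large $b$. Its first terms are

$$\Omega=\frac{4M}{b^2}+\frac{5\pi M^2}{b^3}+\frac{64M^3+32s\alpha M}{b^4}+\frac{\pi\left(\frac{693}8M^4+90s\alpha M^2\right)}{b^5}+\cdots . \tag{4.17}$$

The angle swept about $\mathbf J$, and the precession about $\mathbf e_L$, depend on the spin only through $a_L$. The deflection within the initial plane is thus the equatorial angle with $a\to a_L$.

The other two components of $\mathbf a$ tilt the plane. Let $\hat\alpha_0$ be the static angle (3.3) at $\ell=0$. The static outgoing direction is $\mathbf n_0=\mathbf n\cos\hat\alpha_0-\mathbf e_b\sin\hat\alpha_0$, and

$$\mathbf n_{\rm out}\cdot\mathbf e_L=\Omega\,(\mathbf a\times\mathbf n_0)\cdot\mathbf e_L=\Omega\left(a_b\cos\hat\alpha_0+a_\parallel\sin\hat\alpha_0\right)+O(a^2). \tag{4.18}$$

The term of order $\alpha Ma$ in Eq. (4.18) agrees with Eq. (4.13), which was obtained independently.

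Any $\alpha$-dependent term through order $b^{-5}$ is either linear in $M$ or at most linear in $a$. Sections IV B and IV C together therefore determine all such terms for every spin vector.

## V. LENSING BY EINSTEIN-ROSEN TYPE WORMHOLES

The bridges of Ref. [17] follow from Eq. (2.7) by setting $r=2M+\varrho^2$ with $\varrho\in\mathbb R$:

$$ds^2=-\frac{\varrho^2}{\varrho^2+2M}\,dt^2+4(1+\ell)(\varrho^2+2M)\,d\varrho^2+\frac{(\varrho^2+2M)^2}{W}\,d\Omega^2 . \tag{5.1}$$

The Weyl bridge has $\ell=0$, and the bumblebee bridge has $\alpha=0$.

Each side of the bridge is isometric to the black hole exterior. A ray with $b>b_c$ turns at $r>r_c>2M$ and stays on one side, and the substitution changes neither $\varphi$ nor $b$. **The deflection by the bridge is therefore exactly Eq. (3.3)**, with the same series and the same domain of convergence.

This replaces the terms $\pi/(16b^2)+3\pi M/(8b^4)$ of Ref. [17]. Those terms do not vanish at $M=\ell=0$, where each side of Eq. (5.1) is flat. For $\alpha=0$ the optical curvature is in fact

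$$K=-\frac{M(2\varrho^2+M)}{(1+\ell)(\varrho^2+2M)^4}, \tag{5.2}$$

which vanishes with $M$.

We can now compare the two bridges at equal mass. For $\ell>0$ and large $b$, the bumblebee bridge deflects more, by $\pi(\sqrt{1+\ell}-1)+O(1/b)$. Its critical impact parameter is $3\sqrt3M$. For the slow mode of the Weyl bridge, however, $v<u\sqrt A\le1/(3\sqrt3M)$, so $b_c>3\sqrt3M$. As $b\downarrow b_c$ the Weyl angle diverges while the bumblebee angle stays finite. For that mode, the ordering reported in Ref. [17] holds far from the lens and reverses close to it.

## VI. CONCLUSION

We have obtained the deflection of Weyl-coupled photons by the bumblebee black hole, and by its Einstein-Rosen bridge, to all orders:

$$\hat\alpha_s=-\pi+\sqrt{1+\ell}\,\sum_{n=0}^\infty\frac{w_n}{b^n}\,[u^n]\,A^{-(n+1)/2}\,W_s^{-(n-1)/2}. \tag{6.1}$$

For $\ell\ge0$, the series converges exactly for $b>b_c$, with the error bound (3.11). This holds for the slow mode at every admissible coupling and for the fast mode when $|\alpha|\le16M^2/81$. It fails for the fast mode when $\ell=0$ and $0.9M^2\le\alpha<M^2$. We have not located the transition between these ranges.

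For the Kerr black hole, Eq. (4.2) is the all-order equatorial angle, and Eq. (4.3) gives its $O(\alpha)$ part down to the capture threshold. For any spin vector,

$$\hat{\boldsymbol\alpha}_s=\frac{4M(\mathbf b+\mathbf n\times\mathbf a)}{|\mathbf b+\mathbf n\times\mathbf a|^2}-12s\alpha M\,\nabla_{\mathbf b}\left(|\mathbf b-\mathbf n\times\mathbf a|^2\,I\right)+O(M^2), \tag{6.2}$$

with $I$ given by Eqs. (4.10) and (4.11). Section IV C supplies the part linear in the spin at all orders in $M$ and $\alpha$. Off the equator, we have not computed terms that are nonlinear in both $M$ and $a$.

These results assume that each polarization follows its own light cone. Off the equator the polarization axes twist along the ray. At a frequency or coupling too small to resolve the two cones, the modes mix and a wave treatment is required.

Finally, for a static lens and small $\ell$, the two polarizations separate by

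$$\hat\alpha_+-\hat\alpha_-\simeq\frac{2\pi\alpha\ell}{b^2}+\frac{64\alpha M}{b^3}. \tag{6.3}$$

At the solar limb, where $4M/b\simeq1.75''$, the second term is about $28''\,\alpha/R_\odot^2$. The first term dominates for $b>32M/(\pi|\ell|)$. At first order in $\alpha$, the coupling increases the bending of one polarization and reduces that of the other by the same amount.
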